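\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cores}{cor}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
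\newcommand{\gm}{\mathfrak m}
\newcommand{\gq}{\mathfrak q}

\title[$R$-equivalence in mixed characteristic]{$R$-equivalence on reductive group schemes in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a henselian regular local ring with residue field $k$ and fraction field $K$, and let $G$ be a reductive $A$-group scheme. Gille and Stavrova proved that the maps $G(k)/R\leftarrow G(A)/R\to G(K)/R$ are isomorphisms when $A$ contains a field. We show that the first map is an isomorphism for every henselian local ring. We show that the second is an isomorphism whenever $A$ is geometrically regular over an excellent regular ring of dimension at most three, which may be arbitrarily ramified. For the groups $\SL_1(\cD)$ and $\Spin(q)$ we treat all $A$, subject to a condition on the residue characteristic. The main tool is a descent theorem along blow-ups of codimension two.

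\smallskip
\noindent{\em Keywords:} reductive group scheme, $R$-equivalence, specialization, ramified regular local ring.

\noindent{\em MSC 2020:} 20G15, 20G35, 14L15.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Manin's $R$-equivalence attaches to a reductive group $G$ over a field $k$ the quotient $G(k)/R$ of $G(k)$ by the subgroup of points that can be joined to $1$ by a rational curve. Gille and Stavrova \cite{GS} defined $G(A)/R$ for a group scheme over any ring $A$, and used it to study specialization. If $A$ is a henselian regular local ring with residue field $k$ and fraction field $K$, the problem is whether the homomorphisms
\begin{equation}\label{eq_main}
G(k)/R\longleftarrow G(A)/R\longrightarrow G(K)/R
\end{equation}
are bijective. Their main theorem \cite[Th.\ 8.14]{GS} gives a positive answer for all reductive $G$ if $A$ contains a field.

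In mixed characteristic, they treat tori, and isotropic simply connected groups over discrete valuation rings \cite[Prop.\ 8.1, 8.10]{GS}. \v{C}esnavi\v{c}ius \cite[Th.\ 2.4]{C2} recently obtained $G(K)/R\cong G(k)/R$ for all reductive groups over henselian discrete valuation rings, in line with Koll\'ar's theorem on separably rationally connected varieties \cite{Ko}. In dimension two, a specialization homomorphism is constructed in \cite[App.\ A]{CHHKPS}. Our main result is the following.

\begin{theorem}\label{thm_intro}
Let $A$ be a henselian local ring with residue field $k$, and let $G$ be a reductive $A$-group scheme.

\smallskip
\noindent{\rm(1)} The map $G(A)/R\to G(k)/R$ is an isomorphism.

\smallskip
\noindent{\rm(2)} Assume that $A$ is regular with fraction field $K$, and put $p=\mathrm{char}(k)$. Then $G(A)/R\to G(K)/R$ is split injective. It is an isomorphism in each of the following cases:
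\begin{enumerate}
\item[(a)] there is a regular homomorphism $A_0\to A$, where $A_0$ is an excellent regular ring of dimension $\le 3$;
\item[(b)] $G=\SL_1(\cD)$ for an Azumaya algebra $\cD$, and $p^2$ does not divide the index of $\cD_K$;
\item[(c)] $G=\Spin(q)$ for a nonsingular quadratic form $q$ of rank $\ge3$, and $p\ne2$.
\end{enumerate}
\end{theorem}

There is no condition on $G$ or on $p$ in case (a). Taking for $A_0$ a prime field recovers the theorem of Gille and Stavrova, and $A_0=\ZZ$ gives the unramified rings of mixed characteristic. The point of (a), however, is that it allows ramification. It covers all excellent $A$ of dimension $\le3$, and in every dimension $d\ge 3$ the rings
\[
\ZZ_p[[x_1,\dots,x_d]]/\bigl(p-f(x_1,x_2,x_3)\bigr),\qquad f\in(x_1,x_2,x_3)^2 .
\]
Such rings are in general not geometrically regular over any discrete valuation ring. So the presentation theorem of Panin used in \cite{GS} and its known variants do not apply to them.

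Instead, we make the points of $G$ come from auxiliary smooth $\ZZ$-schemes. On those we can use Liu's recent proof of the unramified Grothendieck--Serre conjecture \cite{Liu}. A point of $G(K)$ extends to a morphism from a blow-up of $\Spec(A)$ to a smooth compactification of $G$. Our key step (Proposition \ref{prop_descent}) undoes a blow-up of codimension two, at the price of replacing the target by another smooth scheme. Combined with principalization on threefolds, it shows that $G(A)/R\to G(K)/R$ is onto for all excellent regular semilocal domains of dimension $\le3$ with infinite residue fields, henselian or not (Theorem \ref{thm_surj}). Cases (b) and (c) are proved differently, by means of transfers and of a moving construction due to Panin--Pimenov and Tursunbaev \cite{Tu}.

One expects both maps in \eqref{eq_main} to be bijective for all $G$ and all henselian regular local rings. We do not prove this. Outside cases (a)--(c), we leave open the surjectivity of the second map.

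\medskip
\noindent{\bf Notations and conventions.}
Two points of $G(B)$ are $R$-equivalent if they are the values at $0$ and $1$ of a morphism to $G$ from an open subset of $\bA^1_B$ containing these two sections \cite[\S2]{GS}. The class of $1$ is a normal subgroup $RG(B)$. An open subset of a $B$-scheme is \emph{$B$-dense} if it is dense in each fibre. Torsors are right torsors, and we patch them along principal divisors as in \cite[\S4.2]{GS}. We use the following results for a reductive group scheme $G$ over a ring $B$.

\smallskip
\noindent{\bf(T1)} If $B$ is a local ring of a smooth $\ZZ$-scheme, then every generically trivial $G$-torsor over $B$ is trivial \cite{Liu}.

\smallskip
\noindent{\bf(T2)} Let $B$ be local and let $\cE$ be a $G$-torsor over $\bP^1_B$. The pullbacks of $\cE$ along any two sections are isomorphic. If $\cE$ is trivial on the closed fibre, then it comes from $B$ \cite[Th.\ 3.5, Prop.\ 3.1]{CF}.

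\smallskip
\noindent{\bf(T3)} If $G$ is split by a finite \'etale cover of $B$, then it is a $B$-dense open subscheme of a smooth projective $B$-scheme $\overline G$ \cite{Na}. One can take a twisted form of a toroidal embedding; see also \cite{Li}.

\section{Families of points}\label{sec_fam}

In this section and the next one, $S$ is an integral smooth $\ZZ$-algebra and $G$ is a reductive $S$-group scheme. We fix a closed embedding $G\subset\GL_{\nu}$ \cite[Cor.\ 3.2]{Th}. The quotient $\GL_\nu/G$ is affine \cite[Cor.\ 9.7.7]{Al}.

\subsection{Definition}

A \emph{family} over an $S$-scheme $X$ is an $S$-morphism $H:\Omega\to G$, where $\Omega$ is open in some $\bA^d_X$. Its \emph{support} is the image of $\Omega$ in $X$, which is open. The family is \emph{complete} if its support is $X$.

Let $L$ be an infinite field and let $x$ be an $L$-point of the support. Then $\Omega_x$ is a nonempty open subset of $\bA^d_L$, so that $H(\Omega_x(L))$ is nonempty and lies in a single class
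\[
[H]_x\in G(L)/R .
\]
This class does not change if we enlarge $\Omega$ or add dummy variables.

\subsection{The torsor attached to a pole}

\begin{lemma}\label{lem_pole}
Let $N$ be a smooth $S$-scheme of finite type, let $D\subset N$ be an effective Cartier divisor, and let $\rho:N\setminus D\to G$ be a morphism. There is an integer $n\ge2$ with the following property.

Let $V$ be a noetherian $S$-scheme, let $Z\subset V$ be an effective Cartier divisor, and let $z:nZ\to N$ be a morphism with $z^{-1}(D)=Z$. Then there is a $G$-torsor $\cE$ over $V$, with a section $\tau$ over $V\setminus Z$, which satisfies the following condition.
\begin{itemize}
\item[$(*)$] Let $V_1$ be a noetherian $V$-scheme on which $Z$ pulls back to a Cartier divisor $Z_1$. If $z_1:V_1\to N$ agrees with $z$ on $nZ_1$ and $z_1^{-1}(D)=Z_1$, then the section $\tau\cdot\rho(z_1)$ extends to $V_1$.
\end{itemize}
\end{lemma}

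\begin{proof}
Choose $e\ge0$ such that the entries of $\rho^{\pm1}$ are sections of $\cO(eD)$, and put $n=2e+2$. Let $B$ be an $S$-algebra and let $q$ be a nonzerodivisor in its Jacobson radical. Let $x,x'\in N(B)$ be congruent modulo $q^n$, with $x^{-1}(D)=\{q=0\}$. We claim that
\begin{equation}\label{eq_cong}
\rho(x)^{-1}\rho(x')\in G(B).
\end{equation}
We can assume that $B$ is local and that $q=h(x)$ for a local equation $h$ of $D$. Then $h(x')=uq$ for a unit $u$. Write $\rho=h^{-e}a$ and $\rho^{-1}=h^{-e}b$ with regular matrices $a,b$. We have $a(x')=a(x)+q^nc$ for a matrix $c$ over $B$, whence
\[
\rho(x)^{-1}\rho(x')=u^{-e}\bigl(1+q^2b(x)c\bigr)\in \GL_\nu(B)\cap G(B_q)=G(B).
\]

Assume first that $V=\Spec(B)$, that $Z=\{q=0\}$, and that $z$ maps into an affine open subset of $N$. By smoothness, $z$ lifts to a point $\hat z$ over the $q$-adic completion $\hat B$. We patch the trivial torsors over $B_q$ and $\hat B$ by means of $\rho(\hat z)$. This gives a pair $(\cE,\tau)$, which is characterized up to unique isomorphism by the fact that $\tau\cdot\rho(\hat z)$ extends over $\hat B$. By \eqref{eq_cong} it does not depend on $\hat z$. Hence these pairs glue for a general $V$. Condition $(*)$ can be checked after completing affine open subsets of $V_1$ along $Z_1$, where it follows from \eqref{eq_cong}.
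\end{proof}

\subsection{The smooth case}

The affine modification used in the next proof is familiar from N\'eron desingularization; compare \cite[Lemma 5.3]{Tu}. The second step is Quillen's dilation trick \cite{Q}.

\begin{proposition}\label{prop_smooth}
Let $M$ be a smooth quasi-projective $S$-scheme, let $U\subset M$ be an $S$-dense open subset, and let $\rho:U\to G$ be a morphism. There is a complete family $H$ over $M$ such that $[H]_x=[\rho(x)]$ for all infinite fields $L$ and all $x\in U(L)$.
\end{proposition}

\begin{proof}
We can assume that $M$ is connected. Consider the families whose support contains $U$ and which have the required classes on $U$; the morphism $\rho$ is one of them. Choose such a family $H:\Omega\to G$ with maximal support, and suppose that some $m\in M$ is not in the support.

Put $V=\bA^d_M$ and let $v$ be the generic point of its fibre over $m$. We take for $\Omega$ the full domain of definition of $H$. It is $S$-dense. Its complement is a divisor, since $V$ is regular and $G$ is affine.

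\smallskip
\noindent{\it Step 1: a deformation near $v$.} Choose a standard smooth neighbourhood
\[
V_0=\Spec\bigl(S[z_1,\dots,z_r]/(F_1,\dots,F_c)\bigr)
\]
of $v$ in which the complement of $\Omega$ is defined by some $h\in S[z]$. Let $n$ be given by Lemma \ref{lem_pole} for $V_0$, $\{h=0\}$ and $H$. Put
\[
T=\Spec\bigl(S[z,y_1,\dots,y_c]/(F_i-h^ny_i)\bigr).
\]
Then $V_0$ is the closed subscheme $\{y=0\}$ of $T$. The Jacobian criterion shows that $T$ is smooth over $S$ along $V_0$. We replace $T$ by a connected smooth neighbourhood of $V_0$.

The coordinates $z$ identify $T_h$ with an open subset of $\bA^r_S$, and they map $\{h^n=0\}\subset T$ to $V_0$. Lemma \ref{lem_pole} provides a pair $(\cE,\tau)$ over $T$ such that $\tau\cdot H$ extends over $V_0$. By (T1), $\cE$ is trivial on a neighbourhood $T'$ of $v$. Write a section over $T'$ as $\tau\cdot\gamma$ with $\gamma:T'_h\to G$. Then $g=\gamma^{-1}H$ is regular on $V_1=V_0\cap T'$. Consider the rational map
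\[
H'(z,s)=\gamma(z+s)\,g(z)
\]
on $V_1\times\bA^r$. It is regular along $(V_1\cap\Omega)\times0$, with value $H$. Since $\Omega$ is $S$-dense, $T'_h$ meets the fibre of $\bA^r_S$ over the image of $v$. Hence $H'$ is also regular at the generic point of $v\times\bA^r$.

\smallskip
\noindent{\it Step 2: dilation.} Shrinking $V_1$, we can assume that it is the nonvanishing locus of a section $f$ of a very ample line bundle on $V$. Let $\ell_1,\dots,\ell_b$ generate this bundle. The function $\mu=f/\sum t_i\ell_i$ is regular on an open subset $V'\subset V\times\bA^b$ which surjects onto $V$. For $j\gg0$ put
\[
H''(\omega,t,s)=H'(\omega,\mu^js).
\]
This rational map is regular at the generic point of the fibre over $m$, where $\mu$ is a unit.

We claim that it is also regular along $(\Omega\times_VV')\times0$, with value $H$. Cover $\Omega$ by finitely many affine open subsets $\Spec(B)$ on which the line bundle is trivial. The entries of $(H^{-1}H')^{\pm1}-1$ have the form $a/(1+a')$, where $a,a'\in B_f[s]$ have no constant term. For large $j$, the substitution $s\mapsto\mu^js$ clears all their denominators. This proves the claim.

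Thus $H''$ is a family with the same classes as $H$ on the support of $H$, and its support also contains $m$. This contradicts maximality.
\end{proof}

\section{Descent along blow-ups}

\subsection{Torsors}

The following fact is standard.

\begin{lemma}\label{lem_blow}
Let $V$ be a noetherian $S$-scheme and let $\pi:V'\to V$ be the blow-up of a regularly immersed closed subscheme of codimension $2$. Pullback of $G$-torsors along $\pi$ is fully faithful. A $G$-torsor over $V'$ which is trivial on a geometric fibre over $v\in V$ descends to a neighbourhood of $v$.
\end{lemma}

\begin{proof}
The first assertion holds because $\pi_*\cO_{V'}=\cO_V$ and $G$ is affine. For the second one, we can assume that the fibre is $\bP^1_{k(v)}$. The associated vector bundle of rank $\nu$ is trivial on this fibre. The sheaves $\gm_v^j\cO_{V'}/\gm_v^{j+1}\cO_{V'}$ are globally generated on the fibre, so that their $H^1$ vanishes. By the theorem on formal functions, the vector bundle is trivial over a neighbourhood of $v$. The torsor is then given by a morphism to the affine scheme $\GL_\nu/G$, and this morphism factors through $\pi$.
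\end{proof}

\subsection{Represented classes}

Let $A$ be an $S$-algebra which is a noetherian semilocal domain with infinite residue fields, and put $K=\Frac(A)$. A \emph{model} is an integral projective $A$-scheme $X$ birational to $\Spec(A)$. We write $\eta\in X(K)$ for its generic point.

\begin{definition}
A class $\sigma\in G(K)/R$ is \emph{represented on} a model $X$ if there are a smooth quasi-projective $S$-scheme $M$, a complete family $H$ over $M$, and an $S$-morphism $\varphi:X\to M$ such that $[H]_{\varphi(\eta)}=\sigma$.
\end{definition}

\begin{proposition}\label{prop_descent}
Let $X$ be a model and let $\pi:X'\to X$ be the blow-up of a regularly immersed closed subscheme $C$ of codimension $2$. Every class represented on $X'$ is represented on $X$.
\end{proposition}

The map from an exceptional line to $M$ need not deform when $X'$ does. However, we only have to deform it near the poles, and there are finitely many of these on each line. The new target will be a torsor over a space of such deformations.

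\begin{proof}
We can assume that $C$ is connected and nonempty. Let $(M,H,\varphi)$ represent $\sigma$ on $X'$, with $M$ connected and $H$ a family in $d$ variables.

The ideal $\mathcal I_C$ has local projective dimension $\le1$. Hence for a suitable line bundle $\cL_0$ there is an exact sequence
\[
0\to\cW\to\cO_X^{a+1}\to\mathcal I_C\otimes\cL_0\to0
\]
with $\cW$ locally free of rank $a$. The scheme $X'$ is defined in $\bP^a_X$ by the linear forms in $\cW$. A line bundle on $X'$ has constant degree on the lines over $C$. By Lemma \ref{lem_blow} for $\mathbb G_m$, it therefore extends to $\bP^a_X$.

\smallskip
\noindent{\it Step 1: general position.} Let $\ell_0,\ell_1,\dots$ be finitely many sections generating a very ample line bundle on $M$. After adding variables, we can assume that $d$ exceeds their number and the dimensions of the closed fibres of $X'$ over $A$.

Regard $H$ as a rational map on $N=M\times\bP^d$. Let $D$ be the sum of its polar divisor and of a large multiple of the ample divisor $\{\sum\ell_it_i=0\}$. Then $D$ is very ample and contains no fibre of $N\to M$. We fix an immersion $N\subset\bP^r_S$, of codimension $c$, such that $D=N\cap\{z_0=0\}$. Let $n\ge2$ be given by Lemma \ref{lem_pole} for $(N,D,H)$.

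Embed $\bP^a_X$ in a projective space over $A$, and let $f=(f_0,\dots,f_d)$ be forms of a large degree $m$ on that space. We claim that $f$ can be chosen so that
\[
\psi=(\varphi,f):X'\to N
\]
is a morphism which maps no line over $C$ into $D$.

By properness and the Chinese remainder theorem, it suffices to achieve this over the residue field $\kappa$ of each maximal ideal of $A$. Vanishing of $f$ at a given point is a condition of codimension $d+1>\dim X'_\kappa$. Next, forms of degree $m$ take arbitrary values at $m+1$ distinct points of a given geometric line. As $D$ contains no fibre of $N\to M$, the vanishing of its equation on that line is a condition of codimension $\ge m+1$ on $f$. For $m\ge\dim C_\kappa$, the bad tuples thus lie in a proper closed subset of an affine space over $\kappa$. Since $\kappa$ is infinite, the claim follows. In particular $\psi(\eta)\notin D$, and $H(\psi(\eta))$ has class $\sigma$.

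The bundle $\cO(D)$ is the product of a line bundle on $M$ and of a positive power of $\cO_{\bP^d}(1)$. So for large $m$, Serre's vanishing theorem shows that $\psi$ is given by the restrictions of sections $\zeta_0,\dots,\zeta_r$ of a line bundle $\cM=\cO(b)\otimes\cL$ on $\bP^a_X$. Here $b\ge1$ and $\cL$ comes from $X$.

\smallskip
\noindent{\it Step 2: parameter spaces.} We construct smooth quasi-projective $S$-schemes
\[
P_3\to P_2\to P_1\to P_0
\]
with compatible morphisms from $X$. Let $P_0$ be a product of Grassmannians carrying bundles which pull back to $\cW$ and $\cL$; we denote them by the same letters.

Let $P_1$ be the scheme of maps $\cW\to\cO^{a+1}$ of rank $\ge a-1$. The locus $C_1$ of rank $a-1$ is smooth over $S$, of codimension $2$. Its blow-up is the subscheme $P_1'\subset\bP^a_{P_1}$ defined by $\cW$. For a $P_1$-scheme $P$ we put $P'=P\times_{P_1}P_1'$; this agrees with the notation $X'$.

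Consider the vector bundle over $P_1$ of all tuples $(\zeta_0,\dots,\zeta_r)$ of sections of $\cM$ on $\bP^a$. Let $P_2$ be its open subset over which $Z=\{\zeta_0=0\}\subset P_2'$ is finite. By Step 1, $X$ maps to $P_2$.

Finally, choose a vector bundle $\mathcal F$ on $P_2$ which surjects onto the direct image of $\cM|_{nZ}$. Let $P_3$ be the total space of $\mathcal F^r$, and map $X$ to its zero section. Over $P_3$ we have tautological sections $w_1,\dots,w_r$ of $\cM|_{nZ}$. We replace $P_3$ by a neighbourhood of the image of $X$ over which
\[
z=(\zeta_0:\zeta_1+w_1:\dots:\zeta_r+w_r):\ nZ\longrightarrow\bP^r_S
\]
is a morphism. Over $X$ it is the restriction of $\psi$, and so it factors through $N$.

\smallskip
\noindent{\it Step 3: forcing $z$ into $N$.} Call a noetherian $P_3$-scheme $P$ \emph{admissible} if the complement of the image of $Z_P$ is schematically dense in $P$ and $z$ maps $nZ_P$ into $N$. The model $X$ is admissible. We claim that, after shrinking $P_3$ around the image of $X$, the following holds:
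\begin{enumerate}
\item[(i)] there is a final admissible scheme $P_4$, affine and of finite type over $P_3$;
\item[(ii)] near the image of $X$, the scheme $P_4$ is smooth over $P_1$ and the complement of the image of $Z$ is $S$-dense in it.
\end{enumerate}
Final objects glue, so we can work over a small neighbourhood $\Spec(B)\subset P_3$ of the image of a point $x\in X$.

Locally on $P_1$, the scheme $P_1'$ is the zero locus of one linear form $e$ on a linearly embedded $\bP^1\subset\bP^a$. We trivialize $\cL$ and let $q$ be the restriction of $\zeta_0$ to this $\bP^1$, a binary form of degree $b$. If $x\in C$, then $q$ is nonzero at $x$. If $x\notin C$, we arrange this by adding to $q$ a fixed multiple of $e$.

After shrinking, the algebra $\Lambda$ of the divisor $\{q^n=0\}\subset\bP^1_B$ is finite free over $B$, the bundle $\cO(1)$ is trivial on it, and $nZ=\Spec(\Lambda/e)$. We lift the $w_i$ to $\Lambda$, linearly in the coordinates of $\mathcal F^r$, and put $z_0=q$ and $z_i=\zeta_i+w_i$. Shrinking again, we find homogeneous polynomials $F=(F_1,\dots,F_c)$ which define $N$ transversally in a neighbourhood of $z(nZ)$. Consider the affine $B$-scheme
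\[
Y=\{\,y\in\Lambda^c\ :\ F(z)=e\,y\,\}.
\]
Let $\Delta\in B$ be the determinant of multiplication by $e$ on $\Lambda$. Its zero locus is the image of $Z$. Over a $B$-scheme on which $\Delta$ is a nonzerodivisor, a solution $y$ is unique, and it exists if and only if $z$ factors through $N$. Hence the closed subscheme of $Y$ obtained by killing the $\Delta$-power torsion satisfies (i).

We now show that $Y\to P_1$ is smooth at the image of $x$. Let $\kappa$ be an algebraic closure of $k(x)$. Choose an affine coordinate $t$ on $\bP^1_\kappa$ in which $q$ has degree $b$. The equations of $Y$ say that the remainder of $F(z)-ey$ on division by $q^n$ vanishes. We vary $q$, $w$ and $y$, keeping the point of $P_1$ fixed. The differential of the remainder takes values in $\Lambda_\kappa^c$ and equals
\[
\bigl(\partial_0F(z)-nq^{n-1}Q\bigr)\,\delta q+\sum_{i=1}^r\partial_iF(z)\,\delta w_i-e\,\delta y,
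\]
where $Q$ is the quotient of the division. We have to show that it is surjective.

The $\delta w_i$ are arbitrary modulo $e$. So the cokernel of the last two terms is
\[
E=(\Lambda_\kappa/e)^c\big/\bigl(\partial_1F(z),\dots,\partial_rF(z)\bigr).
\]
By transversality, $E$ is generated by $\partial_0F(z)$. Euler's identity gives
\[
q\,\partial_0F(z)+\sum_{i\ge1}z_i\,\partial_iF(z)=0\qquad\text{in }(\Lambda_\kappa/e)^c,
\]
so that $qE=0$. Since $n\ge2$, the term involving $Q$ vanishes in $E$. Finally $\delta q$ runs through all polynomials of degree $\le b$, and these surject onto $\kappa[t]/(q)$. Thus the differential is surjective.

It follows that an open neighbourhood $Y^\circ\subset Y$ of the image of $x$ is smooth over $P_1$. There are as many equations as new variables, so $Y^\circ$ has the same relative dimension $s$ over $S$ as $P_3$. The preimage of $C_1$ has codimension $2$ in each fibre of $Y^\circ$ over $S$.

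Away from $C_1$ we have $P_3'=P_3$. There $Z$ is a smooth divisor in $P_3$, and $z$ maps it smoothly to the hyperplane $\{z_0=0\}$, in which $D$ has codimension $c$ fibrewise. The fibre of $Y$ over a point of $Z$ is empty unless $z$ maps this point to $D$. In the latter case it is an affine space of dimension $c$. Hence $\{\Delta=0\}\subset Y^\circ$ has relative dimension at most $(s-1-c)+c=s-1$ away from $C_1$. We conclude that $\{\Delta\ne0\}$ is $S$-dense in $Y^\circ$. In particular $\Delta$ is a nonzerodivisor on $Y^\circ$, so that $Y^\circ$ is open in $P_4$. This proves (ii).

\smallskip
\noindent{\it Step 4: the new target.} Let $P\subset P_4$ be a neighbourhood of the image of $X$ as in (ii). Then $P'\to P$ is the blow-up of a smooth subscheme of codimension $2$, and $Z_P$ is a Cartier divisor on $P'$. We apply Lemma \ref{lem_pole} to $z:nZ_P\to N$ and obtain a pair $(\cE,\tau)$ over $P'$. By $(*)$, the section $\tau\cdot H(\psi)$ extends to $X'$.

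Therefore $\cE$ is trivial on the geometric fibres over the image of $X$. By Lemma \ref{lem_blow}, after shrinking $P$ it descends to a torsor $M^+\to P$. The section $\tau\cdot H(\psi)$ descends to a morphism $\varphi^+:X\to M^+$.

The scheme $M^+$ is smooth and quasi-projective over $S$. Let $U\subset M^+$ be the open subset lying outside $C_1$ and outside the image of $Z$. It is $S$-dense and contains $\varphi^+(\eta)$. The trivialization $\tau$ gives a morphism $\rho:U\to G$ with $\rho(\varphi^+(\eta))=H(\psi(\eta))$. Proposition \ref{prop_smooth} now shows that $\sigma$ is represented on $X$.
\end{proof}

\section{Passage to the field of fractions}

\begin{theorem}\label{thm_surj}
Let $A$ be an excellent regular semilocal domain of dimension $\le3$ with infinite residue fields, and let $K$ be its fraction field. For every reductive $A$-group scheme $G$, the map $G(A)/R\to G(K)/R$ is surjective.
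\end{theorem}

\begin{proof}
Write $A$ as a quotient of a polynomial ring over $\ZZ$ and henselize this ring along the kernel. Since $A$ is normal, the radical of $G$ is isotrivial, so that $G$ lifts to the henselization \cite[Prop.\ 6.1.3]{C1}. Hence $G$ comes from an integral smooth $\ZZ$-algebra $S$ mapping to $A$. We shrink $\Spec(S)$ around the image of $\Spec(A)$ so that $G$ is split by a finite \'etale cover \cite[XXIV.4.1.6]{SGA3}. Let $\overline G$ be given by (T3).

Let $g\in G(K)$. Its closure in $\overline G_A$ is the blow-up of a nonzero ideal of $A$. On an excellent regular scheme of dimension $\le3$, every nonzero ideal becomes invertible after a finite sequence of blow-ups with regular integral centres (\cite[Prop.\ 4.4]{CP}; see also \cite{CPS}). We get such a sequence
\[
X_m\to\dots\to X_0=\Spec(A)
\]
for which $g$ extends to a morphism $X_m\to\overline G$. By Proposition \ref{prop_smooth}, applied to the identity of $G\subset\overline G$, the class $[g]$ is represented on $X_m$.

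Suppose that $[g]$ is represented on $X_{i+1}$. We show that it is represented on $X_i$. There is nothing to prove if the centre is a divisor, and Proposition \ref{prop_descent} applies if it has codimension $2$.

Otherwise the centre is a closed point $x$ of codimension $3$. Choose two sections $s_1,s_2$ of ample line bundles on $X_i$ whose germs are part of a regular system of parameters at $x$, and such that $s_2$ vanishes on no component of $\{s_1=0\}$. Let $X'$ be the blow-up of the regularly immersed subscheme $\{s_1=s_2=0\}$. The fibre of $X'$ over $x$ is a line, regularly immersed of codimension $2$. Its blow-up $X''$ dominates $X_{i+1}$, because $\gm_x$ becomes invertible on it. So $[g]$ is represented on $X''$. Applying Proposition \ref{prop_descent} twice, we see that it is represented on $X_i$.

Thus $[g]$ is represented on $\Spec(A)$. By pullback we get a complete family $H:\Omega\to G$ over $A$ with generic class $[g]$. As $A$ is semilocal with infinite residue fields, there is a point $\omega\in\Omega(A)$. Then $H(\omega)\in G(A)$ is $R$-equivalent to $g$ over $K$.
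\end{proof}

\begin{remark}
The dimension enters twice: in principalization, and in the reduction to centres of codimension $2$. The proof applies in any dimension to a point $g$ which extends to $\overline G$ after a sequence of blow-ups with regularly immersed centres of codimension $2$. These centres may be singular.
\end{remark}

\section{Behaviour for henselian local rings}

The next result answers \cite[Question 7.1]{GS} for the maximal ideal of a henselian local ring. As in \cite{Ko}, the proof lifts rational curves. We do this by patching torsors on $\bP^1$, in the manner of \cite{FP}. A related lifting theorem for simply connected groups over a field is \cite[Th.\ 4.2]{RR}.

\begin{theorem}\label{thm_hens}
Let $A$ be a henselian local ring with residue field $k$, and let $G$ be a reductive $A$-group scheme. Then $G(A)/R\to G(k)/R$ is an isomorphism.
\end{theorem}

\begin{proof}
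The map $G(A)\to G(k)$ is onto, and its kernel lies in $RG(A)$ by \cite[Lemma 8.4]{GS}. It remains to see that $RG(A)\to RG(k)$ is onto. An element of $RG(k)$ has the form $\gamma(0)$, where $\gamma\in G(k(t))$ is regular at $0$ and $\infty$, and $\gamma(\infty)=1$.

Let $Q_1,\dots,Q_m\in A[t]$ be monic lifts of the irreducible polynomials defining the poles of $\gamma$. They are pairwise comaximal, and the $Q_i(0)$ are units. The $Q_i$-adic completion $\Lambda_i$ of $A[t]$ is a henselian local ring. It surjects onto the completion $O_i$ of $k[t]$ at the corresponding pole.

The Cartan decomposition over the complete discrete valuation ring $O_i$ \cite{AHH} gives $\gamma=g_i\,\lambda_i(Q_i)\,g_i'$, with $g_i,g_i'\in G(O_i)$ and a cocharacter $\lambda_i$ over $O_i$. Both $G$ and its scheme of cocharacters are smooth \cite[XI.4.2]{SGA3}. So the three factors lift to $\Lambda_i$, and $\gamma$ lifts to an element $\gamma_i\in G(\Lambda_i[1/Q_i])$.

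Put $U=\bP^1_A\setminus\{Q_1\cdots Q_m=0\}$. Patching gives a torsor $\cE$ over $\bP^1_A$ with a section $\tau$ over $U$, such that each $\tau\cdot\gamma_i$ extends over $\Lambda_i$. On the closed fibre, $\tau\cdot\gamma$ is a global section. By (T2) the torsor $\cE$ comes from $A$. Hence it has a global section $\tau\cdot\tilde\gamma$ with $\tilde\gamma\in G(U)$ and $\tilde\gamma(\infty)=1$. The reduction of $\tilde\gamma$ is $\gamma$, since every morphism $\bP^1_k\to G$ is constant. Thus $\tilde\gamma(0)\in RG(A)$ lifts $\gamma(0)$.
\end{proof}

\begin{lemma}\label{lem_sp}
Let $B$ be a regular local ring with residue field $l$ and fraction field $L$, and let $G$ be a reductive $B$-group scheme. Then $G(B)/R\to G(l)/R$ factors through a homomorphism $G(L)/R\to G(l)/R$.
\end{lemma}

\begin{proof}
For a discrete valuation ring this is \cite[Th.\ A.10]{CHHKPS}. In general, choose a regular parameter $x$, apply this case to $B_{(x)}$, and use induction for $B/(x)$.
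\end{proof}

Combining the two statements, we get the following.

\begin{corollary}\label{cor_inj}
Let $A$ be a henselian regular local ring with fraction field $K$. For every reductive $A$-group scheme $G$, the map $G(A)/R\to G(K)/R$ is split injective.
\end{corollary}

\section{Specialization for $R$-equivalence}

In this section $A$ is a henselian regular local ring with maximal ideal $\gm$, residue field $k$ and fraction field $K$, and $G$ is a reductive $A$-group scheme. We say that $g\in G(K)$ is \emph{$R$-integral} if its class comes from $G(A)$. To finish the proof of Theorem \ref{thm_intro}, we have to show that every $g$ is $R$-integral in cases (a)--(c).

\subsection{Two reductions}

\begin{lemma}\label{lem_red}
{\rm(1)} If $k$ is finite, then every $g\in G(K)$ is $R$-integral.

\noindent{\rm(2)} Let $A'\to A$ be a homomorphism from a regular local ring over which $G$ is defined. Assume that $g$ comes from $g'\in G(A'[1/h])$, where $h$ has nonzero image in $A$. If $g'$ is $R$-integral, then so is $g$.
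\end{lemma}

\begin{proof}
(1) By Lang's theorem and Hensel's lemma, $G$ has a Borel subgroup. By \cite[Cor.\ 3.10]{GS} we can replace $G$ by a maximal torus of this subgroup. Then \cite[Prop.\ 8.1]{GS} applies.

(2) Apply Lemma \ref{lem_sp} to the localization of $A'$ at the kernel of $A'\to A$.
\end{proof}

\subsection{Rings which are regular over a threefold}

\begin{theorem}\label{thm_a}
Assume that there is a regular homomorphism $A_0\to A$, where $A_0$ is an excellent regular ring of dimension $\le3$. Then both maps in \eqref{eq_main} are isomorphisms.
\end{theorem}

\begin{proof}
Let $g\in G(K)$. We can assume that $A_0$ is local with maximal ideal $\gm_0$ and that $A_0\to A$ is local. By Popescu's theorem \cite[Tag 07GC]{St}, $A$ is a filtered colimit of smooth $A_0$-algebras. Lemma \ref{lem_red} reduces us to the case where $k$ is infinite and $A$ is the henselization of a smooth $A_0$-domain $B$ at a prime $\gq$. We can also assume that $G$ is defined over $B$ and that $g\in G(\Frac B)$.

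The localization of $B_\gq$ at the prime $\gm_0B_\gq$ is excellent and regular of dimension $\le3$, with infinite residue field. By Theorem \ref{thm_surj}, we can change $g$ within its class so that
\[
g\in G(B_\gq[1/h]),\qquad h\notin\gm_0B_\gq .
\]

The smooth $A$-algebra $B\otimes_{A_0}A$ has a diagonal section. Its henselization at the closed point of this section is isomorphic to the henselization $A\{t_1,\dots,t_d\}$ of $A[t_1,\dots,t_d]$ at $(\gm,t_1,\dots,t_d)$, the section being given by $t_i=0$. By faithful flatness, $h\otimes1$ has nonzero image in $k[[t_1,\dots,t_d]]$. This image remains nonzero after a suitable substitution $t_i=t^{a_i}$.

We obtain $\theta:B_\gq\to A\{t\}$, which is the canonical map at $t=0$, such that $\theta(h)\notin\gm A\{t\}$. By Weierstrass preparation for $A\{t\}$, the element $\theta(h)$ is a unit times a distinguished polynomial $Q\in A[t]$, and $A\{t\}/(Q)=A[t]/(Q)$. Note that $Q(0)\ne0$. By \cite[Prop.\ 6.1.3]{C1} there is an isomorphism $\theta^*G\cong G\times_AA\{t\}$ which is the identity at $t=0$. We thus regard $\theta(g)$ as an element of $G(A\{t\}[1/Q])$.

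Patching by means of $\theta(g)$ gives a $G$-torsor over $\bP^1_A$ which is trivial outside $\{Q=0\}$. Put $O=A[t]_{(\gm,t)}$. We apply (T2) over $O$ to the tautological section and to the section at infinity. This shows that the torsor is trivial on $\Spec(O)$. Hence
\[
\theta(g)=\gamma\,g_1,\qquad \gamma\in G(O[1/Q]),\quad g_1\in G(A\{t\}).
\]
At $t=0$ we get $g=\gamma(0)g_1(0)$, with $g_1(0)\in G(A)$.

Now $\gamma$ is defined on an open subset of $\bA^1_A$ which contains the $K$-point $0$ and meets the closed fibre. Since $k$ is infinite, this subset has an $A$-point $t_0$. So $\gamma(0)$ is $R$-equivalent over $K$ to $\gamma(t_0)\in G(A)$, and $g$ is $R$-integral. We conclude by Theorem \ref{thm_hens} and Corollary \ref{cor_inj}.
\end{proof}

\subsection{The groups $\SL_1(\cD)$ and $\Spin(q)$}

The following lemma uses the construction of \cite[Lemma 2.1 and \S4]{Tu}, which builds on work of Panin and Pimenov. We keep track of the classes of the zero-cycles, where \cite{Tu} keeps track of the parity of their degrees.

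\begin{lemma}\label{lem_cycle}
Assume that $A$ is the henselization of a regular local ring essentially of finite type over $\ZZ$, of mixed characteristic $(0,p)$, with $k$ infinite. Let $T$ be a connected smooth projective $A$-scheme and let $U\subset T$ be an $A$-dense open subset. Let $\Gamma\subset\CH_0(T_K)$ be the subgroup generated by the classes $f_*[Y_K]$, where $Y$ is finite \'etale over $A$ and $f:Y\to U$ is an $A$-morphism. Then for each $g\in T(K)$ we have $p^a[g]\in\Gamma$ for some $a\ge0$.
\end{lemma}

\begin{proof}
Let $\ell\ne p$ be a prime. We apply Gabber's theorem \cite[Th.\ 2.4]{IT} to a model over $\ZZ[1/\ell]$ of the closure of $g$. It gives a regular projective $A$-scheme $Y$, with finite generic fibre, and a morphism $Y\to T$ sending $[Y_K]$ to $m[g]$, where $m$ is prime to $\ell$. As $A$ and $Y$ are regular, $Y\to\Spec(A)$ is a local complete intersection morphism of virtual relative dimension $0$.

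It is therefore enough to show that the image of $[Y_K]$ lies in $\Gamma$ for every $T$-scheme $Y$ which is projective and a local complete intersection of virtual relative dimension $0$ over $A$, with $Y_K$ finite. To do so we may replace $A$ by $A(\mathbf t)=A[\mathbf t]_{\gm[\mathbf t]}$. Indeed, since $k$ is infinite, a relation of the required form over $A(\mathbf t)$ specializes to one over $A$.

Embed $Y$ in $V=T\times\bP^r$, with $r\ge1$. This immersion is regular of codimension $c=\dim(V/A)$. Let $\tilde V\to V$ be the blow-up of $Y$, with exceptional divisor $E$. Choose a very ample bundle $\cL$ on $V$ such that $\cL(-E)$ is very ample on $\tilde V$. Let $Y_1$ be the zero locus of $c$ sections of $\cL(-E)$ with generic coefficients $\mathbf t$. These sections form a regular sequence, so that $Y_1$ has the same properties as $Y$. Since $Y_K$ is finite, the image of $[Y_{1,K}]$ in $\CH_0(V_K)$ is
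\[
c_1(\cL)^c-[Y_K].
\]
By Bertini's theorem, $c_1(\cL)^c$ maps into $\Gamma$.

We have $\dim E_k=\dim Y_k+c-1$. Hence the closed fibre of $Y_1$ has dimension at most $\max(0,\dim Y_k-1)$. If $\dim Y_k=0$, then $Y_1$ avoids $E$ and the preimage of $T\setminus U$, and it is finite \'etale by Bertini's theorem. We conclude by induction on $\dim Y_k$.
\end{proof}

\begin{theorem}\label{thm_bc}
Assume that $A$ has mixed characteristic $(0,p)$. Let $G=\SL_1(\cD)$ for an Azumaya $A$-algebra $\cD$, or let $G=\Spin(q)$ for a nonsingular quadratic form $q$ of rank $\ge3$. Then the cokernel of $G(A)/R\to G(K)/R$ is a $p$-primary torsion group. It is trivial if $p^2$ does not divide the index of $\cD_K$, respectively if $p\ne2$.
\end{theorem}

\begin{proof}
Let $g\in G(K)$. We show that some $g^{p^a}$ is $R$-integral. Every regular local ring is a filtered colimit of regular local rings essentially of finite type over $\ZZ$ \cite{Po}. By Lemma \ref{lem_red}, we can assume that $A$ is as in Lemma \ref{lem_cycle}.

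Lifting a separating transcendence basis of $k$, we find a henselian discrete valuation ring $O\subset A$ with uniformizer $p$ and residue field $k$. Put $F=\Frac(O)$. We lift $\cD_k$, respectively $q_k$, to $O$. By \cite[Prop.\ 6.1.3]{C1} we can then assume that $G$ is defined over $O$. Let $\overline G$ be given by (T3).

Let $X$ be the associated Severi--Brauer variety, respectively projective quadric, over $F$. The group $M(L)=A_0(X_L,K_1)$ is a component of a cycle module \cite[\S7]{Ro}. By \cite[\S6]{CM}, there is a homomorphism $u:G(L)\to M(L)$, functorial in the extension $L/F$, which identifies $G(L)/R$ with the kernel of the norm map $M(L)\to L^\times$. In particular $G(L)/R$ is abelian, and the images of $u$ are stable under corestriction.

Let $\xi$ be the generic point of $G_F$ and put $\alpha=u(\xi)$. For $y\in\overline G_F$, the henselized local ring at $y$ has a coefficient field containing $F$. By Theorem \ref{thm_a}, over its fraction field $\xi$ is $R$-equivalent to a point defined over this coefficient field. If $y\in G_F$, we can take this point to be $y$. It follows that $\alpha$ is unramified on $\overline G_F$, and that its value at each $y\in G(L)$ is $u(y)$. Evaluation of $\alpha$, followed by corestriction, defines a homomorphism
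\[
\alpha_*:\CH_0(\overline G_K)\to M(K),
\]
since $\overline G_K$ is smooth and proper \cite{Me}. It satisfies $\alpha_*[g]=u(g)$.

A connected finite \'etale $A$-algebra has the form $A'=A\otimes_OO'$, with $O'$ finite \'etale over $O$. Let $K'$ and $F'$ be the fraction fields of $A'$ and $O'$. By Theorem \ref{thm_hens}, each $y\in G(A')$ is $R$-equivalent to some $y_0\in G(O')$. Hence
\[
\cores_{K'/K}u(y)=\bigl(\cores_{F'/F}u(y_0)\bigr)_K\in u(G(F))_K=u(G(O))_K ,
\]
where the last equality is Theorem \ref{thm_a} for $O$. We now apply Lemma \ref{lem_cycle} to $G_A\subset\overline G_A$. It gives $p^au(g)\in u(G(A))$ for some $a$, so that $g^{p^a}$ is $R$-integral.

We return to the original ring $A$. The group $\SL_1(\cD)(K)/R=\SK_1(\cD_K)$ is torsion. If $p^2$ does not divide the index of $\cD_K$, its $p$-primary part vanishes, by primary decomposition and Wang's theorem \cite[\S23]{Dr}. The form $q_K$ splits over a multiquadratic extension, so that $\Spin(q)(K)/R$ is $2$-primary torsion by restriction and corestriction. The last assertion follows.
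\end{proof}

If $A$ contains a field, then case (a) of Theorem \ref{thm_intro} applies. Therefore Theorem \ref{thm_hens}, Corollary \ref{cor_inj} and Theorems \ref{thm_a} and \ref{thm_bc} together prove Theorem \ref{thm_intro}.

\end{document}
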